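# Eigenstate polarization in many-body localized chains: the optimal exponent and the exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the assumption of limited level attraction, the eigenstates of a strongly disordered spin chain are known to be polarized up to an error $O(\gamma^\kappa)$, where $\gamma$ is the spin-flip amplitude and $\kappa>0$ is unspecified. For mixed-field Ising and XXZ chains with uniform disorder, and under the same assumption, we show that the optimal exponent is $\kappa=1$ and compute the constant. The estimate is uniform in the volume and holds even for the least polarized eigenstate. For general disorder it follows once a quasilocality bound on the integrals of motion is added. From a second such bound we obtain the next term, of order $\gamma^2\log(1/\gamma)$, and an expansion to all orders. The matching leading-order lower bound for the Ising model needs neither assumption and holds in every dimension.

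## 1. Introduction

Anderson localization [1] has been argued to survive weak interactions [2]. The resulting many-body localized (MBL) phase is described by a complete set of local integrals of motion (LIOMs) [3]. The rigorous basis of this picture is Imbrie's theorem [4], stated as Theorem 1 in the review [5]. For a random Ising chain in a transverse field of size $\gamma$, limited level attraction implies

$$\mathbb E\,\mathrm{Av}_\alpha|\langle Z_0\rangle_\alpha|=1-O(\gamma^\kappa)\tag{1}$$

for some $\kappa>0$, uniformly in the volume. Here $\alpha$ labels the eigenstates.

Two recent works have strengthened this result. Borgnia et al. [6] amended the proof, verified it formally, extended it to XXZ and XYZ chains, and removed the assumption for a singular distribution of weak links. De Roeck, Hannani and Huveneers [7], building on [8], gave a new proof with stretched-exponential control of resonant regions. Their version of (1) is a bound $C\gamma^b$ outside an event of probability $\gamma^{c'}$, with $b$ and $c'$ unspecified.

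To our knowledge the true exponent has not been established. Heuristic resonance counting suggests that it equals one [9, 10], as for almost diagonal random matrices [11]. The multiscale proofs give up on a spin once its detuning falls below a small power of $\gamma$. The leading contribution, however, comes from detunings of order $\gamma$, well inside the region they give up.

We therefore use the existing theory only to replace the chain by a short box. The box is then analyzed directly, resonances included. We do not remove the level-attraction assumption from (1).

Sec. 2 states the results, and Sec. 3 reduces the problem to a box. Sec. 4 derives the leading term, and Sec. 5 the higher orders. Sec. 6 proves the lower bound in arbitrary dimension, and Sec. 7 discusses what remains open.

## 2. Eigenstate polarization: assumptions and results

### 2.1 The models

On an interval $\Lambda\supset[-2,2]$, with free or pinned ends, consider

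$$H_\Lambda=\sum_i h_iZ_i+\sum_iJ_iZ_iZ_{i+1}+\gamma\sum_iV_i .\tag{2}$$

Here $X_i,Y_i,Z_i$ are Pauli matrices, $|h_i|,|J_i|\le1$, and the $V_i$ are uniformly bounded Hermitian operators on $\{i,i+1\}$. The $h_i$ are independent, have uniformly bounded densities, and are independent of $(J,V)$. We have two cases in mind, both with independent couplings and $|\Gamma_i|\le 1$:

- the *Ising chain* of [4], with $V_i=\Gamma_iX_i$ and $\gamma_i=\gamma\Gamma_i$;
- the *XXZ chain*, with $J_i=0$ and $V_i=\Gamma_i(X_iX_{i+1}+Y_iY_{i+1}+J_zZ_iZ_{i+1})$.

Throughout, $\gamma$ is small, and constants do not depend on $\gamma$ or $\Lambda$. Limited level attraction is the following assumption.

**(LLA)** There are $\nu,C_0>0$ such that, for all small $\gamma$ and all $s>0$, the minimal level spacing on any interval of $n$ sites is below $s$ with probability at most $C_0^ns^\nu$.

Let $U$ be a unitary with $U^*H_\Lambda U$ diagonal. Let $T_i(r)$ be the largest distance of $USU^*$ or $U^*SU$, for $S\in\{X_i,Y_i,Z_i\}$, from the operators supported in $[i-r,i+r]$. We use two forms of quasilocality. Each is required for some choice of $U$, uniformly in $\Lambda$, $i$ and small $\gamma$.

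**(Q1)** $\mathbb P(T_i(r)>Ce^{-ar})\le Ce^{-r^\beta}$ for all $r$ and some $\beta\in(0,1]$. The constant $a$ is fixed in Sec. 3 and depends only on $\nu$, $C_0$ and the bound on $V_i$.

**(Q2)** For every $M$ there is an $r$ with $\mathbb P(T_i(r)>\gamma^M)\le\gamma^M$.

Condition (Q1) asks for no improvement at all as $\gamma\to0$. Condition (Q2) is the kind of locality described in [4, 5], where a block of size $r$ has probability $(\gamma^\kappa)^{1+c\log^2r}$. The main theorem of [4] is not stated in this operator form, so for general disorder we keep these conditions as hypotheses. For the models of Corollary 2 we derive the needed condition from (LLA) and [7].

### 2.2 The results

Define the polarization deficit and its infinite-temperature mean by

$$\delta_\alpha=1-|\langle Z_0\rangle_\alpha|,\qquad \Delta_\Lambda=\mathbb E\,2^{-|\Lambda|}\sum_\alpha\delta_\alpha .$$

Write $H_\Lambda=H_0+\gamma V$, where $H_0$ is the diagonal part, with entries $E_\sigma$. A two-level system with half-detuning $x$ and coupling $t$ has deficit

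$$g(x,t)=1-\frac{|x|}{\sqrt{x^2+t^2}},\qquad g(x,0)=0,\qquad \int_{\mathbb R} g(x,t)\,dx=2|t| .\tag{3}$$

Let $G$ be the diagonal operator, supported in $[-2,2]$, with entries

$$G_\sigma=\sum_{\tau:\ \tau_0\ne\sigma_0}g\big(\tfrac12(E_\sigma-E_\tau),\,\gamma|V_{\sigma\tau}|\big).$$

For the Ising chain $G=g(b_0,\gamma_0)$, where $b_j=h_j+J_{j-1}Z_{j-1}+J_jZ_{j+1}$.

**Theorem 1.** *Assume (LLA) and (Q1). For every $\epsilon>0$,*

$$\mathbb E\max_\alpha\big|\delta_\alpha-\langle G\rangle_\alpha\big|+\mathbb E\,\big|\max_\alpha\delta_\alpha-\|G\|\big|\le C_\epsilon\gamma^{2-\epsilon}.\tag{4}$$

*With (Q2) in place of (Q1), the right side can be replaced by $C\gamma^2\log(1/\gamma)$. In either case $\mathbb E\max_\alpha\delta_\alpha\le C\gamma$, so (1) holds with $\kappa=1$ for arbitrary weights on the eigenstates.*

**Corollary 2.** *Assume only (LLA). Take free ends, and let $h_i,\Gamma_i$ be uniform on $[0,1]$.*

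*(a) For the Ising chain with $J_i$ uniform on $[0,J_*]$, where $J_*>0$ is fixed and below a constant depending on $\nu,C_0$,*
$$\Delta_\Lambda=\tfrac12\gamma+O(\gamma^{2-\epsilon}),\qquad \mathbb E\max_\alpha\delta_\alpha=2\gamma+O(\gamma^{2-\epsilon}).$$

*(b) For the XXZ chain, (Q2) holds and $\Delta_\Lambda=2\gamma+O(\gamma^2\log(1/\gamma))$.*

**Theorem 3.** *Assume (LLA) and (Q2), with disorder laws that do not depend on the site or on $\gamma$.*

*(a) For the Ising chain, let the densities of $h$ and $J$ have bounded variation. Let $\varphi$ be the density of $\pm(h\pm J)$, with independent fair signs. Then*
$$\Delta_\Lambda=2\,\mathbb E|\Gamma|\;\mathbb E[\varphi(J)]\;\gamma+8\,(\mathbb E|\Gamma|)^2\;\mathbb E[\varphi(J)^2]\;\gamma^2\log\tfrac1\gamma+O(\gamma^2).\tag{5}$$

*(b) For the Ising or XXZ chain with piecewise polynomial densities, there are coefficients $c_{qk}$, with $q$ rational and $k\in\mathbb N_0$, with the following property. For every $M$ there is an $R$ such that, uniformly in $\Lambda\supset[-R,R]$,*
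$$\Delta_\Lambda=\sum_{q\le M}\sum_kc_{qk}\,\gamma^q\log^k\gamma+o(\gamma^M),$$
*and the sum is finite.*

**Theorem 4.** *Consider the Ising model on any finite graph of bounded degree, with $b_0=h_0+\sum_{j\sim0}J_{0j}Z_j$ and $G=g(b_0,\gamma_0)$. Without (LLA), (Q1) or (Q2), there is a random variable $e\ge0$ with $\mathbb Ee\le C\gamma^2\log(1/\gamma)$ such that $\delta_\alpha\ge\langle G\rangle_\alpha-e$ for every eigenstate.*

## 3. Quasilocal integrals of motion: reduction to a finite box

The spectrum of (2) is almost surely simple. Indeed, its discriminant is a polynomial in $h$ that does not vanish for large generic $h$.

Let $\mathcal E_\Lambda O$ be the diagonal part of $O$ in the eigenbasis. This is the infinite-time average proposed as a LIOM in [12]. We write $H_R,\mathcal E_R,\Delta_R$ for the corresponding objects on $[-R,R]\cap\Lambda$.

**Lemma 5.** *Let $r\ge1$ and $R=2r+4$. Suppose that $T_i(r)\le\varepsilon\le1$ for $|i|\le r+2$, and that all level spacings of $H_R$ are at least $s$, where $s\le 1$. Then every $O$ supported in $[-2,2]$ satisfies*
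$$\|\mathcal E_\Lambda O-\mathcal E_RO\|\le C^r(\varepsilon/s)\|O\| .$$

*Proof.* Let $\|O\|=1$ and $\tau_i=UZ_iU^*$. Expanding $O$ in Pauli strings shows that $U^*OU$ is within $C\varepsilon$ of an operator supported in $I=[-r-2,r+2]$. Taking a diagonal part is the same as averaging over conjugation by products of the $Z_i$. Hence $\mathcal E_\Lambda O$ is within $C\varepsilon$ of the average of $\tau_SO\tau_S$ over $S\subset I\cap\Lambda$, where $\tau_S=\prod_{i\in S}\tau_i$.

Replace each $\tau_i$ by an approximant $q_i$ supported in $[i-r,i+r]$. We obtain an operator $\tilde O=\mathrm{Av}_S\,q_SOq_S^*$, supported in $[-R+2,R-2]$, with $\|\tilde O-\mathcal E_\Lambda O\|\le C^r\varepsilon$.

Now let $Q$ commute with $H_\Lambda$, and let $q$ be supported in $[-R+2,R-2]$. Let $H'$ be the sum of the terms of $H_\Lambda$ that meet the box. Let $\mathcal P$ be the normalized partial trace over the complement of the box. Since $\mathcal P[H_\Lambda-H',Q]=0$, we have

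$$[H_R,q]=\mathcal P[H',q]=\mathcal P[H',q-Q].$$

Dividing by the level spacings gives $\|q-\mathcal E_Rq\|\le C^r\|q-Q\|/s$.

Apply this with $(Q,q)=(\mathcal E_\Lambda O,\tilde O)$ and with $(Q,q)=(\tau_i,q_i)$. Up to errors $C^r\varepsilon/s$, we may replace $\tilde O$ by $\mathcal E_R\tilde O$, and $q_i$ by $d_i=\mathcal E_Rq_i$. The $d_i$ are diagonal in the eigenbasis of $H_R$, and they are unitary up to the same error. Finally $\mathcal E_R(d_SOd_S^*)=|d_S|^2\mathcal E_RO$. ∎

Take $s=\sqrt\varepsilon$ and use (LLA) for $H_R$.

- Under (Q1), set $\varepsilon=Ce^{-ar}$. Fix $a$ so large that $C^r\sqrt\varepsilon$ and $C_0^{2R+1}\varepsilon^{\nu/2}$ are both $O(e^{-r})$. Then let $r$ be a large multiple of $(\log(1/\gamma))^{1/\beta}$.
- Under (Q2), let $\varepsilon$ be a high power of $\gamma$, with $r$ fixed.

In both cases, for any prescribed $M$ we get $\mathbb E\|\mathcal E_\Lambda O-\mathcal E_RO\|\le C\gamma^{2M}$ for $O=Z_0$ and $O=G$. For Hermitian operators, $\||A|-|B|\|\le\|A^2-B^2\|^{1/2}$. Therefore

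$$\mathbb E\,\big\||\mathcal E_\Lambda Z_0|-|\mathcal E_RZ_0|\big\|+\mathbb E\,\|\mathcal E_\Lambda G-\mathcal E_RG\|\le C\gamma^M .\tag{6}$$

The eigenvalues of $1-|\mathcal EZ_0|$ are the $\delta_\alpha$. Those of $1-|\mathcal EZ_0|-\mathcal EG$ are the differences $\delta_\alpha-\langle G\rangle_\alpha$. Thus (4) follows from the next statement, which is unconditional.

**Proposition 6.** *In a box containing $[-2,2]$ with a fixed number $n$ of sites, the left side of (4) is $O(\gamma^2\log(1/\gamma))$. For every $p$ and $\epsilon>0$, it is $O(\gamma^{2-\epsilon})$ uniformly in $n\le(\log(1/\gamma))^p$.*

## 4. Perturbation theory in the presence of a resonance

### 4.1 A rotation lemma

We use the following form of the Schrieffer–Wolff transformation [13].

**Lemma 7.** *Equip the operators on a finite-dimensional space with a norm satisfying $\|[A,B]\|\le2\|A\|\|B\|$. Let $\Pi$ be a projection on operators, of bounded norm. Let $\mathcal L$ be a linear map on its range with $[\mathcal LF,D]=F$ and $\|\mathcal L\|\le L$. If $\|P\|\le v$ and $Lv$ is small, there is an $A$ in the range of $\mathcal L$ such that*
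$$e^A(D+P)e^{-A}=D+P',\qquad \Pi P'=0,$$
$$A=-\mathcal L\Pi P+O(L^2v^2),\qquad P'=(1-\Pi)P+O(Lv^2).$$
*Both $A$ and $P'$ are analytic in any parameter on which $\mathcal L$ and $P$ depend analytically.*

*Proof.* For $A=\mathcal LF$ we have $P'=P+F+N(F)$, where

$$N(F)=\sum_{k\ge1}(\mathrm{ad}\,A)^k\Big(\frac P{k!}+\frac F{(k+1)!}\Big).$$

On a ball $\|F\|\le Cv$, the map $N$ has size $O(Lv^2)$ and Lipschitz constant $O(Lv)$. So the equation $F=-\Pi(P+N(F))$ is solved by a uniformly convergent iteration. ∎

In our applications with real couplings, $F$ is Hermitian and $A$ is anti-Hermitian.

### 4.2 Boxes of fixed size

The *direction* of a pair $\sigma\ne\tau$ is $m=(\sigma-\tau)/2\in\{0,\pm1\}^n$, taken up to sign. Given $(J,V)$, the difference $E_\sigma-E_\tau$ is an affine form in $h$ with gradient $\pm2m$.

Distinct directions are linearly independent, so they have a nonzero integer $2\times2$ minor. Two forms with distinct directions therefore have a bounded joint density.

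Let $x_m$ be the smallest $|E_\sigma-E_\tau|$ among pairs of direction $m$. Let $m_*$ minimize $x_m$, and put $y=\min_{m\ne m_*}x_m$. Then

$$\mathbb P(y\le s)\le Cs^2.\tag{7}$$

Fix a large constant $K$. The event $y<K\gamma$ contributes $O(\gamma^2)$ to (4), so assume $y\ge K\gamma$.

Partition the configurations into *blocks*: the pairs of direction $m_*$, and the remaining singletons. Energies in different blocks differ by at least $y$. Lemma 7 therefore applies in the operator norm, with $D=H_0$, with $\Pi$ the off-block part, and with $L=C/y$.

For later use we allow $P=\gamma V+W$, where $\|W\|\le d$ and $\gamma^2/y\le d\le\gamma$. At present $W=0$ and $d=\gamma^2/y$.

The rotated Hamiltonian is block diagonal, and its blocks agree with those of $H_0+\gamma V$ up to $O(d)$. Each eigenstate has the form $e^{-A}\phi$, with $\phi$ in one block. For diagonal $O$ the commutator $[A,O]$ is off-block, so

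$$\langle O\rangle_\alpha=\langle\phi,O\phi\rangle+O(\gamma^2/y^2).\tag{8}$$

Every term of $G_\sigma$ is $O(\gamma^2/y^2)$, except possibly the term in which $\tau$ is the block partner of $\sigma$. There are two cases.

- If $Z_0$ is constant on the block, then $\delta_\alpha$, $\langle G\rangle_\alpha$ and $G_\sigma$ are all $O(\gamma^2/y^2)$.
- Otherwise put $x=(E_\sigma-E_\tau)/2$ and $t=\gamma|V_{\sigma\tau}|$. Up to $O(\gamma^2/y^2)$, the numbers $G_\sigma$, $G_\tau$ and $\langle G\rangle_\alpha$ equal $g(x,t)$, while $\delta_\alpha=g(x+O(d),t+O(d))$.

Since $|\nabla g|=|t|/(x^2+t^2)$, we have

$$|g(x+O(d),t+O(d))-g(x,t)|\le C\Phi,\qquad \Phi=\min\Big\{1,\frac{d(|t|+d)}{x^2+t^2}\Big\}.\tag{9}$$

For fixed $t$, $\int\Phi\,dx\le Cd$.

Every block carries an eigenstate. Hence both random variables in (4) are at most $C\gamma^2/y^2+C\sum\Phi$, where the sum runs over the blocks with $\sigma_0\neq\tau_0$.

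The coupling $t$ does not depend on $h$, and $y$ is the modulus of one of finitely many forms whose direction differs from that of $x$. Using (7) and the joint density bound, the expectation is at most

$$C\gamma^2+C\int_{K\gamma}^C\frac{\gamma^2}{y}\,dy=O(\gamma^2\log(1/\gamma)).$$

This proves the first part of Proposition 6.

### 4.3 A multiscale procedure for boxes of polylogarithmic length

Boxes of this length are within reach of [8], but the exceptional probability there is a small power of $\gamma$. We need it to be almost $\gamma^2$. We therefore keep the strongest resonance and make only the other spins conserved.

**Setup.** Fix a small $\eta>0$ and put $\ell_1=\lceil500/\eta\rceil$. Define $m_*$ and $y$ using only directions supported in intervals of length $\ell_1$. These give $O(n)$ distinct forms.

Let $B$ be the support of $m_*$, and put $\vartheta_0=\gamma^{1-10\eta}$. We assume $y\ge\vartheta_0$, which fails with probability $O(n^2\vartheta_0^2)$.

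A *sector* is a choice of the spins outside $B$. A Pauli string $S$ is *active* if it flips a spin outside $B$. Let $|S|$ be the length of the smallest interval containing its support. The norm

$$\Big\|\sum c_SS\Big\|_\mu=\sum|c_S|\,e^{\mu|S|}$$

satisfies the hypothesis of Lemma 7, because strings that do not commute must overlap. Put $\mu_j=100^{-j}\eta\log(1/\gamma)$ for $j\ge0$, and for $j\ge1$ put

$$\vartheta_j=e^{-\mu_j\ell_j},\qquad \ell_{j+1}=\lfloor\mu_j\ell_j/10\rfloor .$$

Then $\ell_j\ge c_j(\log(1/\gamma))^{j-1}$, so a bounded number of steps reaches $\ell_j\ge n$. Along the way $\vartheta_1\le\gamma^5$ and $\vartheta_j\le\vartheta_{j-1}^5$.

**The iteration.** Start from $D_0=H_0$ and $P_0=\gamma V$. At step $j$, apply Lemma 7 to $D_j+P_j$ in the norm $\|\cdot\|_{\mu_j}$. Here $\Pi$ projects onto the active strings of length at most $\ell_{j+1}$.

Add the strings of $P'_j$ of length at most $\ell_{j+1}$ to $D_j$ to form $D_{j+1}$, and call the rest $P_{j+1}$. Thus no $D_j$ contains an active string. As long as the lemma applies, $\|P_j'\|_{\mu_j}\le1$, and hence

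$$\|P_0\|_{\mu_0}\le v_0:=\gamma^{1-3\eta},\qquad \|P_j\|_{\mu_j}\le e^{-(\mu_{j-1}-\mu_j)\ell_j}=\vartheta_j^{99}=:v_j\quad(j\ge1).$$

It remains to construct $\mathcal L$. At step $0$ we divide by classical energy differences. These are at least $y$, and the division lengthens a string by at most two sites. So $L_0\le\gamma^{-3\eta}/y$.

For $j\ge1$, let $S$ be an active string spanning an interval $I$. Let $D_{j,I}$ consist of the strings of $D_j$ that meet $I$. If $\mathrm{dist}(I,B)\le\ell_j$, include also those that meet $B$. This operator is supported within distance $3\ell_j$ of $I$.

Two strings of $D_j$ commute unless both meet $B$. Hence $D_j-D_{j,I}$ commutes with both $S$ and $D_{j,I}$. We impose a nonresonance condition:

**(N$_j$)** For all $I$ of length at most $\ell_{j+1}$, eigenvalues of $D_{j,I}$ in sectors that differ somewhere in $I\setminus B$ are at least $\vartheta_j$ apart.

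Under (N$_j$), $\mathrm{ad}\,D_{j,I}$ is invertible on the operators that flip the same spins outside $B$ as $S$ does. Its inverse has norm at most $1/\vartheta_j$ with respect to the Hilbert–Schmidt norm.

Define $\mathcal LS$ by $[\mathcal LS,D_{j,I}]=S$. It is a polynomial in $\mathrm{ad}\,D_{j,I}$ applied to $S$, so it also satisfies $[\mathcal LS,D_j]=S$. By Cauchy–Schwarz,

$$L_j\le2^{\ell_{j+1}+6\ell_j}e^{6\mu_j\ell_j}/\vartheta_j\le\vartheta_j^{-8}.$$

So $L_jv_j$ is small at every step.

**Probability of a resonance.** Fix $B$, a site $i\notin B$, and all variables except $h_i$. Let (N$_0$) be the condition that the denominators of step $0$ are at least $\vartheta_0$.

Suppose that (N$_0$), …, (N$_{j-1}$) hold at $h_i$. We claim that $D_j$ is analytic in the disc $|h_i'-h_i|<\vartheta_{j-1}/10$, and that in this disc

$$\|D_j(h_i')-D_j(h_i)-(h_i'-h_i)Z_i\|_0\le\tfrac14|h_i'-h_i| .\tag{10}$$

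Indeed, (10) for $D_k$ shows that on the disc of radius $\vartheta_k/10$ the bound on the inverses at step $k$ at most doubles. So $D_{k+1}-D_k$ is analytic there and bounded by $2v_k$. The Schwarz lemma and $\sum_k40v_k/\vartheta_k\le\frac14$ close the induction.

Order the eigenvalues of $D_{j,I}$ within each sector. Consider a difference of two eigenvalues whose sectors disagree at $i$. By (10) and Weyl's inequality, it changes by at least $\frac32|h_i'-h_i|$.

In each interval of length $\vartheta_{j-1}/10$, the values of $h_i$ that satisfy the earlier conditions and make this difference smaller than $\vartheta_j$ therefore have measure $O(\vartheta_j)$. Their total probability is $O(\vartheta_j/\vartheta_{j-1})=O(\vartheta_j^{4/5})$.

There are at most $Cn^34^{\ell_{j+1}+6\ell_j}\le Cn^3\vartheta_j^{-1/5}$ choices of $B$, $I$ and the two eigenvalues. So the probability that $y\geq\vartheta_0$ and some (N$_j$) fails is $O(n^3\gamma^3)$.

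**Conclusion.** The final Hamiltonian preserves every sector. Within a sector it equals the compression of $H_0+\gamma V$ plus an error $W$, with $\|W\|\le d:=C\gamma^{2-9\eta}/y\le\gamma$.

The first generator is a sum of active strings and has norm $O(\gamma^{1-6\eta}/y)$. The later generators are $O(\gamma^5)$. As in (8), undoing the rotations changes expectations of diagonal operators by $O(\gamma^{2-12\eta}/y^2)$.

Each sector has bounded dimension, so the two-level analysis of Sec. 4.2 applies inside it, with this $W$. Only boundedly many forms have a direction involving site $0$, and there are $O(n)$ choices for the form that gives $y$. The total expected error is therefore at most

$$Cn^2\gamma^{2-20\eta}+Cn^2\gamma^{2-12\eta}\log(1/\gamma)+Cn^3\gamma^3 .$$

Since $\eta$ is arbitrary, Proposition 6 follows. By (3) and the bounded density of $h_0$, $\mathbb E\|G\|\le C\gamma$. This completes the proof of Theorem 1. ∎

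### 4.4 The constants: proof of Corollary 2

We use Theorem 1 and Corollary 1 of [7]. They concern the chain $\sum h_xZ_x+\sum_I\lambda^{|I|}\xi_IW_I$ with free ends. The sum runs over intervals, the $h_x,\xi_I$ are independent and uniform on $[0,1]$, and the $W_I$ are deterministic Hermitian operators supported in $I$ with $\|W_I\|\le1$.

Given $\nu$ and $C_0$, there are positive constants $\lambda_0,c,c',C$ and $\beta<1$ with the following property. For $\lambda<\lambda_0$, (LLA) implies the existence of a diagonalizing $U$ and a random set $\mathcal R$ such that:

- every interval $I$ satisfies $\mathbb P(|I\cap\mathcal R|\ge|I|/2)\le\lambda^{c'|I|^\beta}$;
- for $O$ supported in $I$, each of $UOU^*$ and $U^*OU$ is a sum of operators $O_{I'}$ supported in intervals $I'\supset I$, with $\sum_{I'}\lambda^{-c|I'\setminus(I\cup\mathcal R)|}\|O_{I'}\|\le C\|O\|$.

An interval that contains $i$ and leaves $[i-r,i+r]$ contains either $[i-r,i-1]$ or $[i+1,i+r]$. Consequently

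$$\mathbb P\big(T_i(r)>C\lambda^{cr/2}\big)\le2\lambda^{c'r^\beta}.$$

In case (a), take $\lambda=\sqrt{J_*}$, $W_{\{i\}}=(\gamma/\lambda)X_i$ and $W_{\{i,i+1\}}=Z_iZ_{i+1}$. This gives (Q1) when $J_*$ is small. In case (b), take $\lambda^2=(2+|J_z|)\gamma$ and only two-site terms. This gives (Q2).

By Theorem 1, it remains to compute $\mathbb E\,\mathrm{tr}\,G$ and $\mathbb E\|G\|$, where $\mathrm{tr}$ is the normalized trace.

Consider an Ising chain whose laws are as in Theorem 3(a). The density $\rho$ of $h\pm J\pm J'$ is a convolution of three densities of bounded variation, so $\rho''$ is bounded. Also $\rho(0)=\mathbb E\varphi(J)$. Since $g$ is even in $x$ and $g\le t^2/2x^2$, (3) gives

$$\mathbb E\,\mathrm{tr}\,G=2\gamma\,\mathbb E|\Gamma|\;\mathbb E\varphi(J)+O(\gamma^2).\tag{11}$$

Any two of the four values of $b_0$ have a bounded joint density. The smaller of the two corresponding values of $g$ thus has mean $O(\gamma^2\log(1/\gamma))$. To this accuracy, $\mathbb E\|G\|=4\,\mathbb E\,\mathrm{tr}\,G$. In case (a) we have $\varphi=\frac12$ on $[0,J_*]$ and $\mathbb E|\Gamma|=\frac12$, which gives the stated constants.

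In case (b), each of the two neighbors $j$ is antiparallel to spin $0$ in half of the configurations. It then contributes $g(h_0-h_j+O(\gamma),2\gamma\Gamma)$, where the shift does not depend on $h$. The density of $h_0-h_j$ is $(1-|x|)_+$, so this term has mean $2\gamma+O(\gamma^2\log(1/\gamma))$. ∎

## 5. Beyond the leading order: two-spin resonances

By (6), it suffices to prove Theorem 3 in a box of fixed size.

### 5.1 The second-order blocks

We return to Sec. 4.2 for the Ising chain. For a direction $m$, now write $y=\min_{m'\ne m}x_{m'}$ and $\mathcal A_m=\{x_m\le y,\ y\ge K\gamma\}$. These events are almost surely disjoint, and their union has probability $1-O(\gamma^2)$.

On $\mathcal A_m$, the iteration in Lemma 7 gives the second-order entries inside a block:

$$\frac{\gamma^2}2\sum_{\rho\notin\text{block}}V_{\sigma\rho}V_{\rho\tau}\Big(\frac1{E_\sigma-E_\rho}+\frac1{E_\tau-E_\rho}\Big).\tag{12}$$

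The remainder is $O(\gamma^3/y^2)$.

For a pair $\sigma,\tau$ of direction $m$, let $t$ now denote the off-diagonal entry through second order. The half-detuning through second order is $\xi=x+s$, where

$$s=\tfrac14\sum_{j:\,e_j\ne\pm m}\gamma_j^2\big[\chi(\sigma_jb_j(\sigma))-\chi(\tau_jb_j(\tau))\big],\qquad \chi(b)=\frac b{\max(b^2,K^2\gamma^2/4)} .$$

Here $e_j$ is the direction of a single flip at $j$. When $y\ge K\gamma$, we have $\chi(b)=1/b$ in every term, and $|s|\le C\gamma^2/y$.

The cutoff ensures that, for all $h$, $|s|\le C\gamma/K$ and $s$ has Lipschitz constant $C/K^2$ in $h$. For large $K$, $\xi$ is thus uniformly monotone along a line on which a given form of another direction is constant. So $\xi$ and that form have a bounded joint density.

Call a quantity *negligible* if its modulus has mean $O(\gamma^2)$. The following three are negligible:

$$\mathbf 1_{y<K\gamma}\min\Big\{1,\frac{\gamma^2}{\xi^2}\Big\},\qquad \mathbf 1_{\mathcal A_m}\frac{\gamma^3}{y^3},\qquad \Psi=\mathbf 1_{y\ge K\gamma}\min\Big\{1,\frac{\gamma^3}{y^2|\xi|},\frac{\gamma^4}{y^2\xi^2}\Big\}.\tag{13}$$

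The first follows from the joint density bound, and the second from (7). For the third, use $\int\Psi\,d\xi\le C\gamma^3y^{-2}(1+\log(y/\gamma))$. Considering $|\xi|\le y$ and $|\xi|>y$ separately shows that

$$\mathbf 1_{\mathcal A_m}\frac{\gamma^2}{y^2}\min\Big\{1,\frac{\gamma^2}{y|\xi|}\Big\}\le \Psi+\mathbf 1_{\mathcal A_m}\frac{\gamma^4}{y^4}\tag{14}$$

is negligible as well.

Let $A_1$ be the first-order generator. Inside a block, the rotated observable is $Z_0+\frac12[A_1,[A_1,Z_0]]+O(\gamma^3/y^3)$. If $m=e_0$, the double commutator vanishes. Otherwise its diagonal entries are

$$-\sigma_0\gamma_0^2/2b_0(\sigma)^2=-\sigma_0G_\sigma+O(\gamma^4/y^4).$$

Its off-diagonal entries are $O(\gamma^2/y^2)$, and they vanish if $\sigma_0=\tau_0$.

We now compare $\sum\delta_\alpha$ with $\sum G_\sigma$ over one block.

- If $Z_0$ is constant on the block, taking the trace shows that the difference is $O(\gamma^3/y^3)$.
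- If $m=e_0$, the difference is $2[g(\xi,\gamma_0)-g(x,\gamma_0)]$. By (9), the error is $O(\Psi+\gamma^3/y^3)$.
- If $m$ flips site $0$ and at least one other site, the difference is $2g(\xi,t)$. The mixing angle is at most $C\min\{1,\gamma^2/(y|\xi|)\}$, so the only additional error is bounded by (14).

In the last case, $t=0$ if three or more sites are flipped. For two sites that are not adjacent, the terms of (12) cancel. Only the flip sets $\{0\}$, $\{0,1\}$ and $\{-1,0\}$ remain.

### 5.2 The single flip

Let $f$ be the density of $h$, and let $\omega(u,d)$ be its oscillation on $[u-d,u+d]$. Bounded variation gives $\int\omega(u,d)\,du\le Cd$.

We may drop $\mathbf 1_{\mathcal A_m}$ from the mean of $g(\xi,\gamma_0)-g(x,\gamma_0)$. On $y<K\gamma$, both terms are bounded by a multiple of the first quantity in (13). On $x_m>y\ge K\gamma$, we have $|\xi|\ge y/4$, and the difference is at most $C|s|\gamma^2/|\xi|^3\le C\Psi$.

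Here $s$ does not depend on $h_0$, and $|s|\le\gamma$. Put $c=J_{-1}\sigma_{-1}+J_0\sigma_1$. After a translation, the integral over $h_0$ is bounded by $\int g(b,\gamma_0)\,\omega(b-c,\gamma)\,db$. Since $c$ has a bounded density, the mean is $O(\gamma^2)$.

### 5.3 The flip of two neighbors

For the flip set $\{0,1\}$ put

$$J=J_0\sigma_0\sigma_1,\qquad u=\sigma_0(h_0+J_{-1}\sigma_{-1}),\qquad v=\sigma_1(h_1+J_1\sigma_2).$$

Then $x=u+v$, and (12) gives

$$t=\frac{\gamma_0\gamma_1}4\Big(\frac1{J+u}+\frac1{J-u}+\frac1{J+v}+\frac1{J-v}\Big).$$

Its modulus at $v=-u$ is $t_0=|\gamma_0\gamma_1J|/|J^2-u^2|$. With $w=\min_\pm|u\pm J|$, we have $t_0\le\gamma^2/w$.

All four denominators are at least $y/2$ in modulus. Hence, on $\mathcal A_m$,

$$\big||t|-t_0\big|\le C\gamma^2|x|/y^2\le C\gamma^2|\xi|/y^2+C\gamma^4/y^3 .$$

By $|\partial_tg|\le\min\{1/|\xi|,|t|/\xi^2\}$, together with (9) and (14), replacing $t$ by $t_0$ makes a negligible error.

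We may also replace $\mathcal A_m$ by the larger event $w\ge\gamma$. On $y<K\gamma$, use $t_0\le\gamma$ and (13). On $x_m>y\ge K\gamma$, use $g(\xi,t_0)\le C\gamma^4/(y\xi)^2\le C\Psi$.

Now integrate over $h_1$ at fixed $u$, using $\xi$ as the variable. The region $|\xi|>w/4$ contributes $O(t_0^2/w)$. In the remaining region $|x|\le w/2$, so $|v\pm J|\ge w/2$ and $\partial\xi/\partial v=1+O(\gamma^2/w^2)$. With $z=-\sigma_1u-J_1\sigma_2$, the integral equals

$$2t_0f(z)+O(\gamma^4/w^3)+O\big(t_0\,\omega(z,w)\big).$$

The first error integrates over $w\ge\gamma$ to $O(\gamma^2)$. After averaging over $J_1$, the second is $O(t_0w)=O(\gamma^2)$.

Averaging the main term over $\sigma$, $h_0$, $J_{\pm1}$ and $\Gamma$ gives

$$2\gamma^2(\mathbb E|\Gamma|)^2\int_{w\ge\gamma}\frac{|J_0|}{|J_0^2-u^2|}\,\varphi(u)^2\,du .$$

The function $\varphi$ is even and Lipschitz. Replacing $\varphi(u)$ by $\varphi(J_0)$ therefore changes the integral by $O(1)$. Direct integration gives

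$$\int_{w\ge\gamma}\frac{|J_0|\,du}{|J_0^2-u^2|}=2\log_+\frac{|J_0|}\gamma+O(1).$$

Since $\mathbb E|\log|J_0||<\infty$, this bond contributes

$$4\gamma^2(\mathbb E|\Gamma|)^2\,\mathbb E[\varphi(J_0)^2]\log(1/\gamma)+O(\gamma^2).$$

The bond $\{-1,0\}$ contributes the same amount. Adding (11) proves (5).

### 5.4 All orders

On the set where the spectrum is simple, $\sum_\alpha\delta_\alpha$ is a bounded semialgebraic function of $\gamma$ and the couplings.

A function is *constructible* if it is a finite sum of products of globally subanalytic functions and logarithms of positive such functions. This class is stable under integration with parameters [14]. For piecewise polynomial densities, $\Delta_R(\gamma)$ is therefore constructible.

Near $0^+$, a globally subanalytic function of one variable is a convergent Puiseux series. So $\Delta_R$ is a polynomial in $\log\gamma$ whose coefficients are such series.

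By (6), $\Delta_\Lambda-\Delta_R=O(\gamma^{M+1})$ for a suitable $R$ and all $\Lambda\supset[-R,R]$. Hence the coefficients with $q\le M$ are the same in all these volumes. This proves Theorem 3(b). ∎

## 6. The role of dimensionality: an unconditional lower bound

We prove Theorem 4, using only the fact that commutators with $H$ have zero expectation in eigenstates. Put

$$H_{\rm loc}=b_0Z_0+\gamma_0X_0,\qquad \Omega=\sqrt{b_0^2+\gamma_0^2},\qquad S=\frac{\gamma_0Y_0}{2i\Omega^2}.$$

A direct computation gives

$$Z_0=\frac{b_0}\Omega\,\frac{H_{\rm loc}}\Omega+[H_{\rm loc},S].$$

The operator $H_{\rm loc}/\Omega$ is an involution that commutes with $b_0$. So the expectation of the first term has modulus at most $\langle|b_0|/\Omega\rangle_\alpha=1-\langle G\rangle_\alpha$. For the second term, $\langle[H,S]\rangle_\alpha=0$ gives

$$\langle[H_{\rm loc},S]\rangle_\alpha=-\sum_{j\sim0}\gamma_j\langle[X_j,S]\rangle_\alpha .$$

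Expand $[X_j,S]$ in matrix units $O$ on the ball of radius two around $0$. Each of them flips exactly the sites $0$ and $j$. Its coefficient is at most $|\gamma_0|\sum_s\Omega_s^{-2}$, where $s$ runs over the configurations of the neighbors of $0$.

Moreover $[H_0,O]=E_OO$, where $E_O$ is affine in $h_j$ with slope $\pm2$. From $\langle[H,O]\rangle_\alpha=0$ we get $|\langle O\rangle_\alpha|\le C\min\{1,\gamma/|E_O|\}$. We may thus take

$$e=C\gamma\sum_{j,O,s}\frac{|\gamma_0|}{\Omega_s^2}\min\Big\{1,\frac\gamma{|E_O|}\Big\}.$$

The number $\Omega_s$ does not depend on $h_j$. Integrating the minimum over $h_j$ gives $O(\gamma\log(1/\gamma))$. Integrating $|\gamma_0|/\Omega_s^2$ over $h_0$ then gives $O(1)$. ∎

## 7. Discussion and concluding remarks

In the existing proofs, the exponent in (1) comes out of the multiscale construction. Theorem 1 shows that the true exponent is one, whatever the value of $\nu$, and that the leading term is fixed by isolated two-level resonances.

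For the Ising chain, the logarithm in (5) is the first contribution of a collective transition. It comes from two neighboring spins that flip together through an intermediate state which is itself close to resonance.

Theorem 4 shows that no exponent larger than one is possible in any dimension, provided the density of $b_0$ is positive at zero. To leading order, a localized chain is therefore as polarized as the eigenvalue equation allows.

Three limitations remain.

- The upper bounds that are uniform in the volume still use (LLA), whose proof is open [7]. Without it, we obtain (4) only in the boxes of Proposition 6.
- Formula (5) is unconditional in each fixed box, but its uniformity in the volume uses (Q2). We derived (Q2) from (LLA) for the XXZ chain. For the Ising chain at fixed $J_*$ we derived only (Q1).
- We have no upper bound on the deficit in higher dimensions, where avalanches are expected to destroy localization [15].
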